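# Nesterov's method has rate o(1/k²) exactly in dimensions at most four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the original accelerated method of Nesterov, and its proximal form FISTA, has error $o(1/k^2)$ on every fixed convex problem. It does in dimension at most four. In dimension five we construct one smooth convex function on which the classical $O(1/k^2)$ bound is attained infinitely often, up to an arbitrarily small loss in its constant.

## 1. The problem and the results

Let $F=f+g$ on a real Hilbert space $\mathcal H$. Here $f$ is convex with $L$-Lipschitz gradient, $g$ is proper, closed and convex, and $F$ attains its minimum $F_*$. The method of Nesterov [1] and Beck–Teboulle [2] starts from $y_0=x_0$, $t_0=1$, and sets

$$x_{k+1}=\operatorname{prox}_{g/L}\big(y_k-\tfrac1L\nabla f(y_k)\big),\quad t_{k+1}=\frac{1+\sqrt{1+4t_k^2}}2,\quad y_{k+1}=x_{k+1}+\frac{t_k-1}{t_{k+1}}(x_{k+1}-x_k).\tag{1}$$

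For every minimizer $x_*$ it satisfies $F(x_k)-F_*\le 2L|x_0-x_*|^2/(k+1)^2$. The usual worst-case examples change with $k$. We ask whether, for fixed $F$ and $x_0$, the error is always $o(1/k^2)$.

### Previous results

The momentum coefficient in (1) is $1-\alpha/k+o(1/k)$ with the critical value $\alpha=3$.

* For the Chambolle–Dossal variant, which has $\alpha>3$, Attouch and Peypouquet [3] proved the rate $o(1/k^2)$.
* Jang and Ryu [4] and Boţ, Fadili and Nguyen [5] proved convergence of the iterates in the critical case. We use this in the form given in [5]: the iterates of (1) converge weakly to a minimizer.
* The authors of [5] note that the little-o rate for $\alpha>3$ rests on the finiteness of $\sum k(F(x_k)-F_*)$ and $\sum k|x_{k+1}-x_k|^2$. They leave this finiteness open for (1).
* Liu, Wang and Liu [6] proved the rate $o(k^{-6})$ for the momentum in (1), with step below $1/L$, under the Luo–Tseng error bound. Under growth of order $\gamma>2$, Aujol, Dossal, Labarrière and Rondepierre [7] obtain $O(k^{-2\gamma/(\gamma-2)})$, but need $\alpha>5+8/(\gamma-2)$.
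* In the continuous-time model, the rate $1/t^2$ is exact for the nonsmooth function $|x|$ [8]. Ryu [9] constructed a planar $C^1$ potential, with non-Lipschitz gradient, whose trajectory has infinite length and error at least $c/(t^2\log t)$.
* Bauschke and Tung [10] showed that in infinite dimension the iterates need not converge strongly.

### New results

**Theorem 1.** If $\dim\mathcal H\le4$, then for every $F$ and $x_0$,
$$F(x_k)-F_*=o(k^{-2}),\qquad |x_{k+1}-x_k|=o(k^{-1}).$$

**Theorem 2.** For every $\varepsilon>0$ there are a convex $f:\mathbb R^5\to\mathbb R$ with 1-Lipschitz gradient and a point $x_0\ne0$ with the following properties. The unique minimizer is $0$, $f(0)=0$, and $f(x)\ge c|x|^{4+\varepsilon}$ near $0$ for some $c>0$. The iterates (1), with $g=0$ and $L=1$, satisfy
$$\limsup_{k\to\infty}k^2f(x_k)\ge(2-\varepsilon)|x_0|^2,$$
$$\sum_k|x_{k+1}-x_k|=\sum_k kf(x_k)=\sum_k k|x_{k+1}-x_k|^2=\infty .$$

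Adding a quadratic in further variables extends Theorem 2 to every larger dimension. The growth exponent in Theorem 2 is also sharp:

**Proposition 3.** In any Hilbert space, the conclusions of Theorem 1 hold if $F(x_k)-F_*\ge c\operatorname{dist}(x_k,\operatorname{argmin}F)^4$ for some $c>0$ and all large $k$.

### Method

We start from the idea of [6]: keep the squared residual $|y_k-x_{k+1}|^2$ that the usual analysis discards, and play it against a lower bound for the residual. In [6] that lower bound is an assumed error bound. Here the dimension supplies it. We show that in $\mathbb R^4$ an orbit that keeps positive energy needs larger residuals than the energy can pay for. In $\mathbb R^5$ there is enough room to keep the residuals small, and we build such an orbit.

## 2. Energy and residuals

After scaling and translation, assume $L=1$ and $F_*=F(0)=0$. Put $s_0=0$, $z_0=x_0$, and
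$$s_{k+1}=t_k^2,\qquad G_k=y_k-x_{k+1},\qquad z_{k+1}=x_k+t_k(x_{k+1}-x_k),\qquad q_k=s_kx_k .$$
Then $t_k\sim k/2$, $\ y_k=x_k+(z_k-x_k)/t_k$, and
$$s_{k+1}=s_k+t_k,\qquad z_{k+1}=z_k-t_kG_k,\qquad q_{k+1}=q_k+t_kz_{k+1}.\tag{2}$$

The vector $p_k=G_k+\nabla f(x_{k+1})-\nabla f(y_k)$ lies in $\partial F(x_{k+1})$. Define
$$R_k(u)=F(u)-F(x_{k+1})-\langle G_k,u-x_{k+1}\rangle+\tfrac12|G_k|^2,\qquad \beta_k=R_k(0).$$
Apply the inequality $f(a)\ge f(b)+\langle\nabla f(b),a-b\rangle+\frac12|\nabla f(a)-\nabla f(b)|^2$ to $(a,b)=(u,y_k)$ and to $(y_k,x_{k+1})$. Add the subgradient inequality for $G_k-\nabla f(y_k)\in\partial g(x_{k+1})$. The result is
$$R_k(u)\ge\tfrac12|p_k|^2+\tfrac12|\nabla f(u)-\nabla f(y_k)|^2 .\tag{3}$$
In particular,
$$\langle G_k,u\rangle\le F(u)+\beta_k,\qquad \langle G_k,x_{k+1}\rangle\ge F(x_{k+1})-\tfrac12|G_k|^2.\tag{4}$$

By (2), the energy $\mathcal E_k=s_kF(x_k)+\frac12|z_k|^2$ satisfies
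$$\mathcal E_k-\mathcal E_{k+1}=s_kR_k(x_k)+t_k\beta_k\ge0,\tag{5}$$
where terms with the factor $s_0$ are zero. Hence $|z_k|\le|x_0|$. Since $x_k$ is an average of the $z_i$, also $|x_k|\le|x_0|$.

For a sequence of vectors $w$, write $\|w\|_n^2=\sum_{k\le n}t_k^2|w_k|^2$.

**Lemma 4.**

(a) With an absolute constant $C$,
$$\sum_{k=1}^n s_k\langle w_k-w_{k-1},x_{k+1}-x_k\rangle\le C\|w\|_n(|x_0|+\|G\|_n).$$

(b) The series $\sum t_k\beta_k$, $\sum t_k^2|p_k|^2$ and $\sum t_k^2|G_k|^2$ converge.

For smooth problems, gradient estimates of the type in (b) appear in [11].

*Proof.* (a) Let $\pi_k=s_k(x_{k+1}-x_k)=t_k(z_{k+1}-x_{k+1})$. Then $\pi_0=0$ and $|\pi_k|\le2t_k|x_0|$. Also
$$\pi_{k+1}-\pi_k=(t_{k+1}-t_k)(z_{k+1}-x_{k+1})-t_{k+1}^2G_{k+1}-(z_{k+2}-x_{k+1}),$$
which has norm at most $4|x_0|+t_{k+1}^2|G_{k+1}|$. Sum by parts, and use Cauchy–Schwarz with $\sum t_k^{-2}<\infty$.

(b) By (3) and (5), the first two series converge, and so does $\sum s_k|\nabla f(x_k)-\nabla f(y_k)|^2$. For $k\ge1$, cocoercivity of $\nabla f$ and monotonicity of $\partial g$ give
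$$|\nabla f(x_{k+1})-\nabla f(x_k)|^2\le\langle p_k-p_{k-1},x_{k+1}-x_k\rangle .$$
Write $G_k=p_k+(\nabla f(y_k)-\nabla f(x_k))+(\nabla f(x_k)-\nabla f(x_{k+1}))$. Since $t_k^2\le3s_k$ for $k\ge 1$, part (a) with $w=p$ gives $\|G\|_n^2\le C'(1+\|G\|_n)$, with $C'$ independent of $n$. ∎

**Proof of Proposition 3.** Convexity gives $F(x_{k+1})\le|p_k|\operatorname{dist}(x_{k+1},\operatorname{argmin}F)$. So $F(x_{k+1})^{3/2}\le C|p_k|^2$ for large $k$. By Lemma 4, $\phi_k=k^2F(x_k)$ satisfies $\sum\phi_k^{3/2}/k<\infty$. Kronecker's lemma and Jensen's inequality give $\frac1n\sum_{k<n}\phi_k\to0$.

As in [6], use the energy $U_k=F(x_k)+\frac12|x_k-x_{k-1}|^2$. Let $\mu_k=(t_{k-1}-1)/t_k=1-(3+o(1))/k$. The inequality $R_k(x_k)\ge0$ reads
$$U_{k+1}\le\mu_k^2U_k+(1-\mu_k^2)F(x_k).$$
Hence $(k+1)^3U_{k+1}\le k^3U_k+C\phi_k$ for large $k$. Summing gives $n^2U_n\to0$. ∎

## 3. Proof of Theorem 1

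By adding dummy variables, assume $\mathcal H=\mathbb R^4$. By [5] we may place the origin at $\lim x_k$. It suffices to prove that $\mathcal E_\infty=\lim\mathcal E_k$ is zero, since $t_k(x_{k+1}-x_k)=z_{k+1}-x_k$.

**Suppose that $\mathcal E_\infty>0$.** Constants $C$ may depend on the orbit. They do not depend on indices or on the parameters $\eta,\Theta$ below.

### 3.1 Dyadic blocks

Let $I_m=\{k:2^m\le k<2^{m+1}\}$. Let $\mathbb P_m$ and $\mathbb E_m$ refer to the probability on $I_m$ proportional to $t_k$. Note that $\sum_{I_m}t_k\asymp4^m$. By (2), $|\mathbb E_mG|\le C4^{-m}$. For $k\in I_m$ put $\tilde G_k=G_k-\mathbb E_mG$, and define
$$N_m(y)=4^m\,\mathbb E_m|\langle\tilde G,y\rangle|,\qquad \omega_m=\sup_{k\ge2^m}|x_k|,\qquad \epsilon_m=\sum_{I_m}t_k\beta_k+\omega_m+m^{-2}.$$
Then $\epsilon_m\to0$. Lemma 4(b) and Cauchy–Schwarz give the basic upper bound
$$N_m(y)\le C\,4^{m/4}|y|.\tag{6}$$

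Let $b_k=\beta_k+|\mathbb E_mG|\,\omega_m$ for $k\in I_m$, so that $\mathbb E_mb\le C4^{-m}\epsilon_m$. For $|x|\le\omega_m$, (4) and $\mathbb E_m\tilde G=0$ give
$$\langle\tilde G_k,x\rangle\le F(x)+b_k,\qquad N_m(x)\le2\cdot4^mF(x)+C\epsilon_m.\tag{7}$$

**Lemma 5.** For $0<\eta\le\mathcal E_\infty/8$, we have $\mathbb P_m\big(4^mF(x_{k+1})<\eta\big)\le C(\eta+\epsilon_m)$.

*Proof.* Call this event $B$. On $B$ we have $|z_{k+1}|^2\ge\mathcal E_\infty$, because $s_{k+1}\le4^{m+1}$.

Apply John's theorem to the norm $N_m+|\cdot|$, and take orthonormal coordinates along the axes $e_i$ of the ellipsoid. With $\alpha_i=N_m(e_i)+1$, this gives $\alpha_i|y^i|\le2(N_m(y)+|y|)$ for all $y$. By (7), on $B$ we have
$$|q^i_{k+1}|\le r_i:=C4^m(\eta+\epsilon_m)/\alpha_i .$$
After enlarging $C$, the same bound holds for $q_k^i$. Indeed, $|q_{k+1}-q_k|\le C2^m$, $\ \alpha_i\le C2^{m/2}$ and $\epsilon_m\ge m^{-2}$.

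Let $\psi_i$ be the projection of $\mathbb R$ onto $[-r_i,r_i]$. By (2), each term $(\psi_i(q^i_{k+1})-\psi_i(q_k^i))z^i_{k+1}$ is nonnegative, and on $B$ it equals $t_k(z^i_{k+1})^2$. Summation by parts over $I_m$ gives
$$\sum_{k\in B}t_k(z_{k+1}^i)^2\le r_i\Big(2|x_0|+\sum_{I_m}t_k|G_k^i|\Big)\le Cr_i\alpha_i\le C4^m(\eta+\epsilon_m).$$
Now sum over $i$. ∎

### 3.2 Operators of trace almost one

For small $\eta>0$, let $\eta_n=\eta+\sqrt{\epsilon_n}$. For $k\in I_n$, put $\hat x_k=x_{k+1}/F(x_{k+1})$ if $4^nF(x_{k+1})\ge\eta_n$, and $\hat x_k=0$ otherwise. Define
$$T_ny=\mathbb E_n\big[\langle\tilde G_k,y\rangle\,\hat x_k\big].$$

By (4), $\langle\tilde G_k,x_{k+1}\rangle\ge F(x_{k+1})-\frac12|G_k|^2-|\mathbb E_nG|\omega_n$. By Lemma 4, the two error terms have mean at most $C4^{-n}\epsilon_n$. So Lemma 5 gives $\operatorname{tr}T_n\ge1-C(\eta_n+\epsilon_n+\epsilon_n/\eta_n)$. Hence there are $m_0$ and $\bar\eta\in(0,1)$ such that
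$$\operatorname{tr}T_n\ge e^{-C\eta_n}\qquad(n>m_0,\ \eta\le\bar\eta).\tag{8}$$

Now let $m<n$, $l\in I_m$, and $c_l=1+4^nb_l/\eta$. By (7), the kernel $c_l-\langle\tilde G_l,\hat x_k\rangle$ is nonnegative for $k\in I_n$. Its mean over $l$ is $\mathbb E_mc$, whatever $k$ is. Since $\mathbb E_n\tilde G=0$,
$$\langle\tilde G_l,T_ny\rangle=-\mathbb E_n\big[\langle\tilde G_k,y\rangle\,(c_l-\langle\tilde G_l,\hat x_k\rangle)\big].$$
Take absolute values and average over $l$. This yields
$$N_m(T_ny)\le(4^{m-n}+d_m)\,N_n(y),\qquad d_m:=C\epsilon_m/\eta\ \ge m^{-2}.\tag{9}$$
It is essential that no constant multiplies $4^{m-n}$.

We also have $|T_ny|\le CN_n(y)/\eta$. So we may redefine $N_{m_0}=|\cdot|$ and $\epsilon_{m_0}=1$, keeping (6) and (9) for $m\ge m_0$.

### 3.3 A determinant expansion

Let $Z_m=\{w:|\langle w,y\rangle|\le N_m(y)\text{ for all }y\}$. For $\mathbf m=(m_1,\dots,m_4)$ put
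$$\Delta(\mathbf m)=\max\{|\det(w_1,\dots,w_4)|:w_i\in Z_{m_i}\}.$$
By (6),
$$\Delta(m_0,\dots,m_0)=1,\qquad\Delta(\mathbf m)\le C\,4^{(m_1+\dots+m_4)/4}.\tag{10}$$
By (9), $T_n^*Z_m\subset(4^{m-n}+d_m)Z_n$. Combine this with (8) and the identity
$$\operatorname{tr}(T)\det(w_1,\dots,w_4)=\sum_i\det(w_1,\dots,T^*w_i,\dots,w_4).$$
For $n>\max m_i$ we obtain
$$\Delta(\mathbf m)\le\sum_{i=1}^4e^{C\eta_n}(4^{m_i-n}+d_{m_i})\,\Delta(\mathbf m\text{ with its $i$th entry replaced by }n).\tag{11}$$

A *path* starts at $(m_0,\dots,m_0)$ and, at each time $n=m_0+1,m_0+2,\dots$, overwrites one entry by $n$. Its *weight* is the product of the corresponding coefficients in (11). For any bounded stopping rule, iterating (11) gives
$$1\le\sum_{\text{stopped paths}}\text{weight}\cdot\Delta(\text{final tuple}).\tag{12}$$

To sum the weights, mark each entry ever written, including the initial four, as *live* or *dead*. A dead entry $m$ costs $d_m$ once. A live entry costs $1/4$ for each step at whose start it is present. Costs multiply.

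Fix a path ending at time $n$ and sum its cost over all markings. This reproduces the factors $4^{m_i-n'}+d_{m_i}$ of (11), for $n'\le n$. It also produces four extra factors for the final entries, each at least $n^{-2}$. So the weight is at most $n^8\prod_{m\le n}e^{C\eta_m}$ times this sum.

Next give each marked path a *bonus*: a factor $\Theta\ge1$ for each dead entry, and a factor $2$ for each step that starts with four live entries. Let $V_n(l)$, for $0\le l\le4$, be the total of cost times bonus over the marked paths with $l$ live entries at time $n$. Then
$$V_n=V_{n-1}\big(Q+O(\Theta d_n)\big),$$
where the fixed matrix $Q$ accounts for the steps that write a live entry. Such a step never lowers $l$. It preserves $l$ in $l$ ways, each of cost $4^{-l}$. So $Q$ is triangular, and $4Q$ has diagonal $(0,1,\frac12,\frac3{16},\frac18)$. Thus $4Q$ is diagonalizable and is nonexpansive in some norm. It follows that
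$$\sum_{\text{paths to time }n}\text{weight}\cdot(\text{least bonus of a marking})\le4^{-n}\Pi_n,\tag{13}$$
where
$$\Pi_n=Cn^8\prod_{m=m_0}^ne^{C\eta_m}(1+C\Theta d_m)^4 .$$

### 3.4 The contradiction

**Step 1: $\sum\epsilon_m<\infty$.** Take $\Theta=1$ and a small fixed $\eta$. Since $\epsilon_m\to0$, we have $\Pi_n\le4^{n/8}$ for large $n$. By (12) and (13), there are $w_i\in Z_{m_i}$ with $m_i\le n$ and $|\det(w_1,\dots,w_4)|\ge4^{7n/8}$.

For $k\ge2^n$ we have $|\langle w_i,x_k\rangle|\le C$ by (7). Also $|w_i|\le C4^{n/4}$ by (6). Cramer's rule gives $\omega_n\le C4^{3n/4-7n/8}$. Together with Lemma 4(b), this proves the claim.

**Step 2.** Take a large horizon $\bar n$ and $\eta=\bar n^{-1/2}$. By Step 1 and Cauchy–Schwarz, $\sum_{m\le\bar n}\eta_m\le C\sqrt{\bar n}$. For fixed $\Theta$, dominated convergence gives
$$\sum_m\log(1+C\Theta\epsilon_m\sqrt{\bar n})=o(\sqrt{\bar n}).$$
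So there is $K\ge1$, independent of $\Theta$, such that for each fixed $\Theta$ we have $\Pi_{\bar n}\le e^{K\sqrt{\bar n}}$ for all large $\bar n$. Set
$$\Theta=e^{20K^2},\qquad\Lambda=\lceil8K\sqrt{\bar n}\,\rceil .$$

Stop a path at the first time $n\le\bar n$ at which some entry is at most $n-\Lambda$. For such a path, (10) gives $\Delta\le C4^{n-\Lambda/4}$. By (13), these paths contribute at most $C\bar n\,\Pi_{\bar n}4^{-\Lambda/4}$ to (12).

Stop all other paths at time $\bar n$. On such a path, each entry is present at the start of at most $\Lambda$ steps. So every marking satisfies
$$\#\{\text{steps starting with four live entries}\}+\Lambda\,\#\{\text{dead entries}\}\ge\bar n-m_0 .$$
For large $\bar n$ we have $\Theta^{1/\Lambda}\le2$, so the bonus is at least $\Theta^{(\bar n-m_0)/\Lambda}\ge e^{2K\sqrt{\bar n}}$. By (10) and (13), these paths contribute at most $C\Pi_{\bar n}e^{-2K\sqrt{\bar n}}$.

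Thus (12) gives $1\le C(\bar n+1)e^{-K\sqrt{\bar n}}$, which is false for large $\bar n$. ∎

## 4. Proof of Theorem 2

We construct a Lipschitz convex $h\ge0$ on $\mathbb R^5$ with $h(0)=0$, and let
$$f(x)=\min_y\{h(y)+\tfrac12|x-y|^2\}.$$
This $f$ is convex with 1-Lipschitz gradient, and $y-\nabla f(y)=\operatorname{prox}_h(y)$. So (1) for $f$ coincides with (1) for the pair $(0,h)$. We apply Section 2 to that pair. Thus $G_k\in\partial h(x_{k+1})$ and $\mathcal E_k=s_kh(x_k)+\frac12|z_k|^2$.

By (2), $q$ moves like a frictionless particle in the time $s$, with velocity $z$ and force $-G$. In stage $j$ the particle will bounce on a floor, under constant gravity, almost along the axis $e_j$ (indices of axes are taken mod 5). A mirror then turns it onto the next axis. Floors and mirrors are slightly curved, which lets us aim all the bounces by the choice of $x_0$.

### 4.1 Parameters

Fix $r\in(4,\min\{5,4+\varepsilon\})$. Fix $\sigma\in(0,\frac1{10})$ with $\sigma<5-r$ and $4\sigma<3(r-4)$. For a large integer $J$ and $j\ge1$, put
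$$\delta_j=(j+J)^{-2},\qquad\lambda_j=\delta_j^{-1/\sigma},\qquad A_1=\lambda_1^{-r},\qquad A_{j+1}=\frac{A_j}{\lambda_{j+1}},\qquad S_j=\lambda_j^rS_{j-1},$$
$$a_j=\frac1{S_jA_j},\qquad\theta_j=\delta_j\lambda_j^{-4},\qquad\rho_j=\delta_j\theta_jA_j,\qquad M_j=\frac1{\delta_j\rho_jS_{j-1}} .$$
Stage $j$ will end at a time of order $S_j$, with bounce height of order $A_j$.

Since $r>4$, the quantity $\sqrt{S_j}A_j^2$ grows faster than any power of $j$. Given $J$, choose $S_0$ so large that $\sqrt{S_j}A_j^2\ge\lambda_j^{20}$ for all $j$.

In this section, $O(\cdot)$ and $c>0$ depend only on $r$ and $\sigma$. The symbol $o(\cdot)$ refers to $J\to\infty$, uniformly in $j$ and in the orbit. We have $\lambda_{j+i}/\lambda_j=1+o(1)$ for $|i|\le5$, and we often drop the index $j$.

Note that $a_{j+1}/a_j=\lambda_{j+1}^{1-r}$ and $M_j/a_j=\lambda_j^{r+4+3\sigma}$. Hence $M_{j+4}/a_j=O(\lambda^{8-3r+3\sigma})=o(\theta)$. Together with the choice of $S_0$, this gives
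$$a_{j+2}+\sum_{i\ge j+4}M_i=o(\theta a_j),\qquad\sqrt{S_j}\,M_j\le\lambda^{-10}A_j,\qquad S_{j-1}^{-1/2}=o(\theta\rho_j).\tag{14}$$

### 4.2 The function

Let $\mathbf 1=(1,\dots,1)$, and let $u_j$ be the unit vector along $e_j+\lambda_j^{-4}\mathbf 1$. The gravity terms are
$$\ell_j(x)=a_j(\langle u_j,x\rangle-\delta_jA_j),\qquad\Gamma_j=\sup_{i\ge j}\max\{\ell_i,0\}.$$
There are two *walls of level $j$*. Each has a base point $P$ and a unit normal $\nu$:

* the *floor* has $P=\rho_j(50\cdot\mathbf 1-80e_j)$ and $\nu=u_j$;
* the *mirror* has $P=\rho_j(50\cdot\mathbf 1-70e_j-40e_{j+1})$ and $\nu=(u_j+u_{j+1})/|u_j+u_{j+1}|$.

The wall itself is the convex function
$$W(x)=M_j\Big(-\langle\nu,x-P\rangle+\theta_j\sqrt{\rho_j^2+|x-P|^2}\Big).$$
It is $2M_j$-Lipschitz and negative at $0$. It decreases in every coordinate, because all coordinates of $\nu$ exceed $\theta_j$. Let $B_W$ be the closed ball with centre $P$ and radius $3\rho_j$.

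Let $\Omega_j$ be the sum of $W^+=\max\{W,0\}$ over all walls of level at least $j$. Define
$$h=\Gamma_1+\Omega_1,\qquad H_j=\max\{\ell_j,\Gamma_{j+2}\}+\Omega_{j+4}\ \le h .$$
Finally, let $\mathcal C_j=\{v:|v-\langle u_j,v\rangle u_j|\le100\,\theta_j\langle u_j,v\rangle\}$. This cone lies in $\mathbb R_+^5$.

**Lemma 6.**

(a) Let $W$ have level $j$. On $B_W$, all other walls of level at most $j+4$ are negative, and $h=W^++\Gamma_{j+2}+\Omega_{j+5}$.

(b) Suppose $|p|=O(\lambda\rho_j)$ and all walls of level at most $j+3$ are negative at $p$. Let $v\in\mathcal C_j$ with $|v|=O(\lambda^rA_j)$. Then $h(p+v)=H_j(p+v)$.

*Proof.* (a) For a wall of level $i<j$, we have $\langle\nu,P\rangle\le-7\rho_i$, while points of $B_W$ have norm $o(\rho_i)$. So this wall is negative on $B_W$.

In the coordinates $e_j,\dots,e_{j+4}$, the two base points of level $j$ are
$$\rho_j(-30,50,50,50,50)\quad\text{and}\quad\rho_j(-20,10,50,50,50).$$
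At each of them, every other wall of level $j,\dots,j+4$ has $\langle\nu,x-P\rangle\ge(10-o(1))\rho_j$. So these walls are negative on $B_W$ too. Finally, $\rho_j=o(\delta_{j+1}A_{j+1})$, so $\ell_i<0$ on $B_W$ for $i\le j+1$.

(b) Put $x=p+v$. The walls of level at most $j+3$ are negative at $x$ by monotonicity. It remains to discard $\ell_i$ for $i<j$ and for $i=j+1$. Recall that $\lambda^{r-5}=o(\delta)$.

* For $i\le j-5$, we have $|x|=O(\lambda^{r-5}A_{j-5})=o(\delta_iA_i)$.
* For $j-4\le i<j$, we have $\langle u_i,x\rangle=O(|p|+\lambda^{-4}|v|)=O(\lambda^{r-5}A_{j-1})=o(\delta_iA_i)$.
* If $|v|\le A_j$, then $\langle u_{j+1},x\rangle=O(\lambda^{-3}A_j)$, so $\ell_{j+1}(x)<0$.
* If $|v|>A_j$, then $\ell_j(x)\ge a_j|v|/2>\ell_{j+1}(x)$. ∎

We use Lemma 6 through the following fact. If $\tilde h\le h$ is convex and $x=\operatorname{prox}_{\tilde h}(y)$ satisfies $\tilde h(x)=h(x)$, then $x=\operatorname{prox}_h(y)$. So an orbit computed with $\tilde h$ is the true orbit as long as $\tilde h=h$ at its iterates.

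### 4.3 One flight

For $s\in(s_k,s_{k+1}]$, put $z(s)=z_{k+1}$, $\ q(s)=q_k+(s-s_k)z_{k+1}$ and $x(s)=q(s)/s$. By convention $x(0)=0$. Then
$$s\,x'(s)=z(s)-x(s),\qquad x(s)-x(\bar s)=\frac1s\int_{\bar s}^s\big(z(\tau)-x(\bar s)\big)\,d\tau.\tag{15}$$

A *launch of stage $j$* is an index $k$, with time $\bar s=s_k$ and position $p=x(\bar s)$, such that
$$z_k=\zeta u_j+\theta_jw,\qquad|\zeta-1|\le J^{-1/2},\qquad w\perp u_j,\qquad|w|\le5,$$
and one of the following holds:

* $j=1$ and $k=0$;
* $p\in B_W$, $\ W(p)<0$ and $S_{j-1}\le\bar s\le3S_i$, where $W$ is the floor of level $i=j$ or the mirror of level $i=j-1$.

In every case
$$(1+a_j\bar s)(|p|+\rho_j)=O(\delta\theta),\qquad(1+a_j\bar s)^{-1}\le\lambda^rA_j.\tag{16}$$

**Lemma 7.** From a launch of stage $j$, run the iteration with $H_j$. Put $u=u_j$ and $T=a_j(s-\bar s)$. Let $P$ be the base point of a wall $W$ of level $j$, called the target.

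(a) For $0<T\le2$, we have $\langle u,z\rangle=1-T+o(1)$ and $s\,\ell_j(x)=T-T^2/2+o(1)$.

(b) There is exactly one time $s^*$ with $T\in[\frac32,3]$ at which $x(s^*)=P+\rho(2u+\xi)$ for some $\xi\perp u$. This crossing is transversal and occurs at $T=2+o(1)$. Moreover, $\xi=K(w+o(1))$ for a scalar $K\ge c/\delta$.

(c) The iterates with $T\le1$ are true iterates. If $|\xi|\le1$, which we call a *hit*, then so are all iterates up to the first index $k$ with $s_k\ge s^*$. At that index,
$$x_k=P+\rho(2u+\xi+o(1)),\qquad z_k=-\zeta'u+o(\theta),\qquad\zeta'=1+o(1).\tag{17}$$

*Proof.* (a) Consider $T\le3$. By (14), each step changes $T$ by $o(\theta)$. Also by (14), every subgradient of $H_j$ has the form $\alpha a_ju+o(\theta a_j)$ with $\alpha\in[0,1]$, and $\alpha=1$ where $\ell_j>\Gamma_{j+2}$. So the component of $z$ orthogonal to $u$ remains $\theta(w+o(1))$.

Let $Y=a_jq$. Then $dY/dT=z$, and $Y=o(1)$ at $T=0$ by (16). Moreover
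$$s\,\ell_j(x)=\langle u,Y\rangle-O(\delta),\qquad 0\le s\,\Gamma_{j+2}(x)\le(a_{j+2}/a_j)|Y|=o(1).$$
Since $\alpha\le1$, we have $\langle u,Y\rangle\ge T-T^2/2-o(1)$. Hence $\alpha=1$ for $o(1)\le T\le2-o(1)$. This proves (a).

(b) Since $\alpha\ge0$, we also have $\langle u,z\rangle\le-1+o(1)$ for $T\in[2,3]$. The crossing condition is
$$\langle u,Y\rangle=a_js(\langle u,P\rangle+2\rho).$$
By (16), the right side and its $T$-derivative are $o(1)$. This gives a unique transversal crossing, at $T=2+o(1)$.

Put $\kappa=(s^*-\bar s)/s^*\asymp(1+a_j\bar s)^{-1}$. The component of (15) orthogonal to $u$ gives
$$\rho\,\xi=\kappa\theta(w+o(1))+O(|p|+\rho).$$
By (16), the last term is $O(\delta\kappa\theta)$, and $K=\kappa\theta/\rho\ge c/\delta$.

(c) For $T\le1$, the mean of $\langle u,z\rangle$ since the launch is at least $\frac12-o(1)$. By (15) and (16), $x(s)-p$ lies in $\mathcal C_j$ and has norm $O(\lambda^rA_j)$. So Lemma 6 gives $h=H_j$ at these points.

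A hit forces $w=o(1)$. Near $s^*$, one step moves $x$ by $O(S_{j-1}^{-1/2})=o(\rho)$. This gives (17). Thus $x_k\in B_W$. Also $W(x_k)<0$, because $\langle\nu,2u+\xi\rangle\ge1/\sqrt2-o(1)$.

For $T\ge1$, the mean of $-\langle u,z\rangle$ over $[s,s_k]$ is at least $\frac12-o(1)$. Apply (15) with base time $s_k$. It shows that $x(s)-x_k$ lies in $\mathcal C_j$ and has norm $O(\lambda^rA_j)$. So Lemma 6 applies again. ∎

### 4.4 One bounce

For a wall $W$ of level $j$, put $u=u_j$ and $u'=2\langle u,\nu\rangle\nu-u$. Thus $u'=u_j$ for the floor and $u'=u_{j+1}$ for the mirror. For $\xi\perp u$ define
$$b=\xi-\frac{\langle\nu,\xi\rangle}{\langle\nu,u\rangle}u,\qquad\mathcal L_W\xi=-2\big(\langle u,b\rangle\nu+\langle u,\nu\rangle b\big).$$
Then $b\perp\nu$ and $|\xi|\le|b|\le(\sqrt2+o(1))|\xi|$. The map $\mathcal L_W$ is a linear isomorphism from $u^\perp$ to $(u')^\perp$, and $|\mathcal L_W\xi|\ge|\xi|$.

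**Lemma 8.** After a hit, the orbit reaches, within time $o(1/a_j)$, an index where $W<0$ and
$$z=\zeta'u'+\theta\Big(\frac{\mathcal L_W\xi}{\sqrt{1+|b|^2}}+o(1)\Big).\tag{18}$$
During this bounce the orbit stays in $B_W$, and $\sum t_k|G_k|=O(1)$.

*Proof.* We have $S_{j-1}\le s^*\le4S_j$. Run the iteration with $W^++\Gamma_{j+2}+\Omega_{j+5}$ for a time $O(s^*\rho)=o(1/a_j)$. By (14), over such a time:

* the last two summands change $z$ by $o(\theta)$;
* $s$ changes by a factor $1+o(\theta)$, and $|x|=O(\rho)=o(\theta)$;
* a single step changes $z$, $Ms$ and $s^*W(x)$ by $o(\theta)$, and changes $x$ by $o(\rho)$.

Until $W$ becomes nonnegative, $x$ moves with velocity $(-u+o(1))/s$. So the first iterate with $W\ge0$ is at $P+\rho(b+o(1))$. Call its time $s_\circ$, and now put $T=M(s-s_\circ)$.

For $T\le3$, the point $x$ moves by only $O(1/(Ms))=O(\delta\rho)$. Hence
$$\nabla W=-M(n+o(\theta)),\qquad\text{where }\ n=\nu-\frac{\theta b}{\sqrt{1+|b|^2}},\quad|n|=1+o(\theta).$$
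While the following iterates have $W>0$, and for two more steps, we therefore have
$$z=-\zeta'u+Tn+o(\theta),\qquad\frac{d}{dT}\big(s_\circ W(x)\big)=\zeta'\langle u,n\rangle-T+o(\theta).$$
So $s_\circ W$ starts at $o(\theta)$, increases, and returns to zero at $T=2\zeta'\langle u,n\rangle+o(\theta)$. At most two steps later it is negative. At that index,
$$z=\zeta'(2\langle u,n\rangle n-u)+o(\theta).$$
Expanding in $\theta$ gives (18).

The total impulse $\sum t_k|G_k|$ is $O(1)$ because $T\le3$. The whole path lies within $(\sqrt5+o(1))\rho$ of $P$. By Lemma 6(a) it is the true orbit. ∎

### 4.5 The itinerary

Stage $j$ consists of $\lceil1/A_j\rceil$ flights, each followed by a bounce. The last flight targets the mirror of level $j$, and the others target the floor of level $j$. We start from
$$x_0=u_1+\theta_1\xi_0,\qquad\xi_0\perp u_1,\quad|\xi_0|\le1 .$$
Then the index $0$ is a launch of stage 1.

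**Lemma 9.** If all flights so far are hits, then the latest bounce ends at a launch for the next flight.

*Proof.* We argue by induction on the number of flights. In stage $j$, a flight and its bounce last $(2+o(1))/a_j$. So the full stage lasts $(2+o(1))S_j$, and it ends at a time in $[S_j,3S_j]$. The very first flight ends after time $1/a_1=S_0$. This gives the time conditions of a launch. Lemma 8 gives the conditions on $p$ and $w$.

It remains to check that $|\zeta-1|\le J^{-1/2}$. We use the energy, so that errors do not accumulate from bounce to bounce. Put $\gamma_k=\langle G_k,x_{k+1}\rangle-h(x_{k+1})$. Then $\beta_k=\gamma_k+\frac12|G_k|^2$. For $k\ge1$, since $G_{k-1}\in\partial h(x_k)$,
$$R_k(x_k)\le\langle G_k-G_{k-1},x_{k+1}-x_k\rangle+\tfrac12|G_k|^2 .$$
So (5) and Lemma 4(a) give
$$0\le\mathcal E_0-\mathcal E_{n+1}\le\sum_{k\le n}t_k\gamma_k+O(\|G\|_n+\|G\|_n^2).\tag{19}$$

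We bound the contributions of stage $j$.

* *Residuals.* The stage has $\sum t_k|G_k|=O(1/A_j)$. By (14), $t_k|G_k|=O(\lambda^{-10}A_j)$. So the stage adds $O(\lambda_j^{-10})$ to $\|G\|_n^2$.
* *Bounces.* Here $\gamma_k\le|G_k||x_{k+1}|=O(\rho_j|G_k|)$. So the bounces add $O(\rho_j/A_j)=O(\delta_j)$ to $\sum t_k\gamma_k$.
* *Flights.* The function $H_j$ differs uniformly from a positively homogeneous function by $O(\delta_j/S_j+\sum_{i\ge j+4}M_i\rho_i)=O(\delta_j/S_j)$. Hence $\gamma_k\le H_j(2x_{k+1})-2H_j(x_{k+1})=O(\delta_j/S_j)$. So the flights add $O(\delta_j)$ to $\sum t_k\gamma_k$.

Summing over $j$, the right side of (19) is $O(1/J)$. At the end of a bounce, Lemma 6(a) and (14) give $s\,h(x)=O(\delta)$. Therefore $|z|^2=1+O(1/J)$ there, and so $|\zeta-1|\le J^{-1/2}$ for large $J$. ∎

### 4.6 Choosing the starting point

We use a form of Ważewski's retract argument. Let $D_0$ be the closed unit ball of $u_1^\perp$. Let $D_n$ be the set of $\xi_0\in D_0$ whose first $n$ flights are hits. On $D_n$, Lemmas 7 and 9 define the crossing time $s_{n+1}^*$ and the offset $\xi_{n+1}$ of flight $n+1$. Thus $D_{n+1}=\{\xi_0\in D_n:|\xi_{n+1}|\le1\}$.

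*Continuity.* We show by induction that $s^*_{n+1}$ and $\xi_{n+1}$ are continuous on $D_n$. Put $s_0^*=0$, and let $j$ be the stage of flight $n+1$. Near a given point of $D_n$, fix an index $k$ with $a_j(s_k-s_n^*)\in(\frac14,\frac12)$. By Lemma 7(c), the state $(x_k,z_k)$ of the flight is a true state, so it is continuous in $\xi_0$. Its continuation under $H_j$ is continuous, and so is the unique transversal crossing. In particular, every $D_n$ is compact.

*Expansion.* Let $\mathcal L_n$ be the map $\mathcal L_W$ of the $n$th target, and let $\mathcal L_0$ be the identity. These maps do not depend on $\xi_0$. By (18) and Lemma 7(b), on $D_n$,
$$|\xi_n|=1\quad\Longrightarrow\quad|\xi_{n+1}|>1\ \text{ and }\ \langle\xi_{n+1},\mathcal L_n\xi_n\rangle>0.\tag{20}$$

*No $D_N$ is empty.* Suppose $D_N=\emptyset$. By downward induction we construct continuous nowhere-zero maps $\Phi_n$ on $D_n$, with values in the same space as $\xi_n$, such that $\Phi_n=\xi_n$ wherever $|\xi_n|=1$. The case $n=N$ is vacuous.

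Given $\Phi_{n+1}$, let $\Psi$ equal $\Phi_{n+1}$ on $D_{n+1}$ and $\xi_{n+1}$ on the rest of $D_n$. This map is continuous and nowhere zero. By (20), there is a continuous $\chi:D_n\to[0,1]$ that equals $1$ where $|\xi_n|=1$ and equals $0$ where $\langle\Psi,\mathcal L_n\xi_n\rangle\le0$. Put
$$\Phi_n=\chi\,\xi_n+(1-\chi)\,\mathcal L_n^{-1}\Psi .$$
Where $\chi>0$, the vector $\mathcal L_n\Phi_n$ is a convex combination of two vectors with positive inner product. So $\Phi_n$ is nowhere zero.

Then $\Phi_0/|\Phi_0|$ retracts the ball $D_0$ onto its boundary, which is impossible. By compactness, some $\xi_0$ lies in every $D_n$. Fix the corresponding $x_0$. Its orbit completes all stages.

### 4.7 Conclusion

*Values.* Since $G_k\in\partial h(x_{k+1})$, we have $f(x_{k+1})\ge h(x_{k+1})-\frac12|G_k|^2$. By Lemma 7(a) and (14), the iterates of every flight with $0<T\le2$ satisfy
$$s_kf(x_k)\ge T-T^2/2-o(1).$$
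Take $T=1+o(1)$. Since $s_k\sim k^2/4$ and $|x_0|=1+o(1)$, for large $J$ we get $\limsup k^2f(x_k)\ge(2-\varepsilon)|x_0|^2$.

*Series.* In a flight of stage $j\ge2$, consider the indices with $T\in[\frac14,\frac12]$. There $|x_k|=O(\lambda^rA_j)=o(1)$ and $|z_{k+1}|\ge c$. Hence $f(x_k)\ge ck^{-2}$ and $|x_{k+1}-x_k|\ge c/k$. Over these indices,
$$\sum\frac1k\asymp\int\frac{ds}s\ge\frac c{a_jS_j}=cA_j.$$
The stage has at least $1/A_j$ flights. So every stage adds at least a fixed constant to each of the three series in Theorem 2.

*Growth.* Let $\tau=\|x\|_\infty=|x^i|>0$ be small. Let $j\equiv i\pmod5$ be the least index with $A_j\le\tau$. If $x^i>0$, then $\ell_j(x)\ge a_j\tau/2$. If $x^i<0$, then the floor of level $j$ has $W(x)\ge M_j\tau/2$. In both cases $h(x)\ge1/(2S_j)$, which is a fixed multiple of $A_j^r$.

By minimality, $A_j\ge\tau\lambda_j^{-5}$. Also $\log\lambda_j/\log(1/A_j)\to0$ as $j\to\infty$. Since $r<4+\varepsilon$, the function $h$ is at least a positive multiple of $|x|^{4+\varepsilon}$ near $0$. The same holds for $f$, because
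$$f(x)\ge\min\Big\{\tfrac18|x|^2,\ \min_{|y-x|\le|x|/2}h(y)\Big\}.$$
In particular, $0$ is the unique minimizer of $f$. ∎

## References

1. Y. Nesterov, *A method of solving a convex programming problem with convergence rate O(1/k²)*, Dokl. Akad. Nauk SSSR 269 (1983), 543–547.
2. A. Beck, M. Teboulle, *A fast iterative shrinkage-thresholding algorithm for linear inverse problems*, SIAM J. Imaging Sci. 2 (2009), 183–202.
3. H. Attouch, J. Peypouquet, *The rate of convergence of Nesterov's accelerated forward-backward method is actually faster than 1/k²*, SIAM J. Optim. 26 (2016), 1824–1834.
4. U. Jang, E. K. Ryu, *Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof*, arXiv:2510.23513.
5. R. I. Boţ, J. Fadili, D.-K. Nguyen, *The iterates of Nesterov's accelerated algorithm converge in the critical regimes*, arXiv:2510.22715.
6. H. Liu, T. Wang, Z. Liu, *Convergence rate of inertial forward-backward splitting algorithms based on the local error bound condition*, arXiv:2007.07432.
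7. J.-F. Aujol, C. Dossal, H. Labarrière, A. Rondepierre, *Strong convergence of FISTA iterates under Hölderian and quadratic growth conditions*, arXiv:2407.17063.
8. V. Apidopoulos, J.-F. Aujol, C. Dossal, *The differential inclusion modeling FISTA algorithm and optimality of convergence rate in the case b ≤ 3*, SIAM J. Optim. 28 (2018), 551–574.
9. E. K. Ryu, *Nesterov flow may travel infinitely long to converge to a minimizer*, arXiv:2604.06651.
10. H. H. Bauschke, T. T. Tung, *FISTA converges only weakly*, arXiv:2612.10287.
11. B. Shi, S. S. Du, M. I. Jordan, W. J. Su, *Understanding the acceleration phenomenon via high-resolution differential equations*, Math. Program. 195 (2022), 79–148.
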